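\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[bookmarks=false,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbf{C}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\tr}{tr}

\title{The maximum number of copies of an even cycle\\ in a graph of given order and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k\ge3$, the maximum number of copies of $C_{2k}$ in an $n$-vertex planar graph is known to be $(n/k)^k+o(n^k)$. We extend this to graphs whose Euler genus $g$ may grow with $n$. For $g\le cn/k$, where $c$ is an absolute constant, the maximum is an explicit polynomial in $n$ and $g$ up to an error $O(n^{k-1})$. For $n/k\le g\le n^2/6$ it is asymptotically $(n/k)^k+(6g)^k/(4k)$. In between we give a variational formula, which we solve for $C_6$.
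\end{abstract}

\section{Introduction}

How many cycles of a given length can a graph drawn on a surface contain? For planar graphs the question goes back to Hakimi and Schmeichel~\cite{HS}, who answered it for triangles and $4$-cycles and found the order of magnitude for every length. Cox and Martin~\cite{CM} reduced the case of $C_{2k}$ to a problem on edge-weighted graphs, with an error term $O(n^{k-1/5})$, and solved that problem for $k\le6$~\cite{CM,CM2}. Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv} solved it for all $k\ge3$, and so proved that the planar maximum is $(n/k)^k+o(n^k)$. Since then, Lou, Song, Yan and Zhou~\cite{Lou} have found the exact maximum among large triangle-free planar graphs. Odd cycles were studied in~\cite{HMW,LWodd}, and paths of even length in~\cite{LWpath}.

On a fixed surface, Huynh, Joret and Wood~\cite{HJW} determined the order of magnitude for every subgraph. For cliques, the dependence on the surface was investigated in~\cite{DFJSW,HJW}. The reduction of Cox and Martin also applies beyond the plane, but it relies on the fact that three vertices have few common neighbors. This fails when the genus is comparable to $n$. We show that the answer then changes, and we determine it as a function of both $n$ and the genus.

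Let $N_k(n,\Sigma)$ be the maximum number of copies of $C_{2k}$ in a simple $n$-vertex graph that embeds in the closed surface $\Sigma$, which may be orientable or not. Let $h_{k,j}$ be the number of Hamilton cycles of $K_k$ with exactly $j$ edges outside a fixed Hamilton cycle, and define
\begin{equation}\label{defP}
P_k(n,g)=\sum_{j=0}^k h_{k,j}\,a^{k-j}b^j,\qquad\text{where}\quad b=\frac{2g}{k-2},\quad a=\frac{n+(k-1)b}{k}.
\end{equation}
For example, $P_k(n,0)=(n/k)^k$, $P_3(n,g)=\left(\frac{n+4g}{3}\right)^3$ and $P_4(n,g)=\left(\frac{n+3g}{4}\right)^4+2g^2\left(\frac{n+3g}{4}\right)^2$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following holds for every fixed $k\ge3$ as $n\to\infty$, uniformly over surfaces $\Sigma$. Let $g$ be the Euler genus of $\Sigma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0\le g\le cn/k$, then
\[
N_k(n,\Sigma)=P_k(n,g)+O(n^{k-1}).
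\]
\item If $n/k\le g\le n^2/6$, then
\[
N_k(n,\Sigma)=(1+o(1))\left(\frac{n^k}{k^k}+\frac{(6g)^k}{4k}\right).
\]
\end{enumerate}
\end{theorem}

The case $g=0$ contains the theorem of~\cite{Lv}, and the planar asymptotic formula remains true exactly when $g=o(n)$. For $g>n^2/6$ the complete graph $K_n$ embeds in $\Sigma$.

The construction for (a) starts with $k$ vertices in a cyclic order. Each consecutive pair receives about $a-b$ common neighbors of degree two, and about $b$ further vertices are joined to all $k$ of them. With two vertices of the last kind this is the planar construction of Gy\H{o}ri and Hama Karim (see~\cite{Lou}). It has $(n/k)^k+(k-2)(n/k)^{k-1}+O(n^{k-2})$ copies of $C_{2k}$, so the error term in (a) is best possible. The construction for (b) is the disjoint union of a planar example and a complete graph on about $\sqrt{6g}$ vertices.

For hexagons these two constructions cover every genus, and the transition between them takes place at $g\approx0.2348n$.

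\begin{theorem}\label{hex}
Uniformly over surfaces $\Sigma$ of Euler genus $0\le g\le n^2/6$,
\[
N_3(n,\Sigma)=(1+o(1))\max\left\{\frac{(n+4g)^3}{27},\ \frac{n^3}{27}+18g^3\right\}.
\]
\end{theorem}

It is natural to guess that the better of the two constructions is optimal for all $k$ and $g$. This is false: for large $k$ and $g\sim n/(6k)$, both are beaten by a factor exponential in $k$ (Proposition~\ref{third}). Thus both thresholds of order $n/k$ in Theorem~\ref{main} are optimal up to absolute constant factors. For $k\ge4$ and $cn/k<g<n/k$ we express the leading coefficient as the value of an optimization problem (Theorem~\ref{limit}), but we do not have a general closed formula for it.

In Section~\ref{reduction} we reduce the problem to one about weighted set systems and state our results on the latter (Theorem~\ref{weighted}). These are proved in Section~\ref{weightedproof}. Theorems~\ref{main} and~\ref{hex} are deduced in Section~\ref{mainproof}.

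\section{Reduction lemma for surfaces}\label{reduction}

Write $\mathcal N(G)$ for the number of copies of $C_{2k}$ in $G$, and $\eg(G)$ for the Euler genus of $G$. We use the following standard facts; see~\cite{MT}.
\begin{itemize}
\item A graph $G$ with $v$ vertices has at most $3v+3\eg(G)$ edges, and at most $2v+2\eg(G)$ edges if it is bipartite. We call these Euler's bounds.
\item Euler genus is additive over components.
\item The orientable genus of $K_{s,t}$ is $\lceil (s-2)(t-2)/4\rceil$ for $s,t\ge2$ (Ringel), and that of $K_t$ is $\lceil (t-3)(t-4)/12\rceil$ for $t\ge3$ (Ringel and Youngs).
\item A graph that embeds in an orientable surface of Euler genus at most $g-1$ embeds in every surface of Euler genus $g$.
\end{itemize}
If $A$ is the adjacency matrix of $G$, then
\begin{equation}\label{edgebound}
\mathcal N(G)\le\frac{\tr A^{2k}}{4k}\le\frac{(\tr A^2)^k}{4k}=\frac{(2e(G))^k}{4k}.
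\end{equation}

A \emph{weight function} $\mu$ assigns a nonnegative real number to each finite set $S\subseteq\mathbb N$ with $|S|\ge2$, in such a way that its \emph{mass} and its \emph{excess},
\[
|\mu|=\sum_S\mu(S),\qquad \ex(\mu)=\sum_S(|S|-2)\mu(S),
\]
are finite. We put
\[
w_{uv}=\sum_{S\ni u,v}\mu(S),\qquad \beta(\mu)=\sum_{C}\ \prod_{e\in E(C)}w_e,
\]
where $C$ ranges over the $k$-cycles of the complete graph on $\mathbb N$. If $\mu$ is restricted to the subsets of $[t]$ and $t\to\infty$, then the mass, the excess and $\beta$ increase to their values at $\mu$.

The problem of Cox and Martin is the case of excess zero. We will use its solution.

\begin{theorem}[Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv}]\label{source}
Let $k\ge3$, and let $\mu\ne0$ be supported on finitely many pairs. Then $\beta(\mu)\le(|\mu|/k)^k$, with equality only if $\mu$ is spread uniformly over the edges of a $k$-cycle.
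\end{theorem}

For an integer-valued weight function $\mu$ on the subsets of $[t]$, let $G(\mu)$ consist of the vertices of $[t]$ together with $\mu(S)$ new vertices with neighborhood $S$, for each $S$. It arises from disjoint complete bipartite graphs by $O_t(1)$ identifications of vertices, each of which costs at most one handle. Hence $G(\mu)$ embeds in an orientable surface of Euler genus at most $\ex(\mu)/2+O_t(1)$. Moreover $\mathcal N(G(\mu))=\beta(\mu)-O_t(|\mu|^{k-1})$.

The next lemma shows that these graphs and complete graphs are the only ingredients needed.

\begin{lemma}\label{redlemma}
Fix $k\ge3$ and $\gamma\ge0$. Consider a sequence of $n$-vertex graphs $G$ with $n\to\infty$ and $\eg(G)\le(\gamma+o(1))n$, whose vertices are labeled $1,\dots,n$ in order of nonincreasing degree. There is a weight function $\mu$ with $|\mu|\le1$ and $\ex(\mu)\le2\gamma$ such that, along a subsequence,
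\[
\mathcal N(G)\le\left(\beta(\mu)+\frac{(6\gamma-3\ex(\mu))^k}{4k}+o(1)\right)n^k.
\]
Moreover, for all fixed finite sets $S\subseteq K$ with $|S|\ge2$, at least $(\mu(S)-o(1))n$ vertices $v$ satisfy $N(v)\cap K=S$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the neighborhood of a uniformly random vertex converges in distribution in the compact space $\{0,1\}^{\mathbb N}$. Let $\delta_i=\lim\deg(i)/n$. Since $e(G)=O(n)$, we have $\sum_i\delta_i<\infty$, so the limiting random set has finite expected size. Let $\mu(S)$ be the probability that it equals $S$. The last assertion of the lemma is then immediate.

If $t=t(n)$ tends to infinity slowly enough, then $t^2=o(n)$,
\[
\sum_{i\le t}|\deg(i)-\delta_in|=o(n),\qquad \sum_v\bigl(|N(v)\cap[t]|-2\bigr)_+=(\ex(\mu)+o(1))n,
\]
and the sum of $\prod_{ij\in E(C)}|N(i)\cap N(j)|$ over the $k$-cycles $C$ on $[t]$ is at most $(\beta(\mu)+o(1))n^k$.

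Split the vertices outside $[t]$ into the set $L$ of those of degree greater than $\sqrt t$ and the set $T$ of the others. Then $|L|=o(n)$. For each fixed $s$ we have $e([t],L)\le s|L|+(\sum_{i>s}\delta_i+o(1))n$, so $e([t],L)=o(n)$.

Let $M$ be the adjacency matrix of the graph formed by the edges inside $[t]$, the edges between $[t]$ and $L$, and the edges of $G-[t]$ that meet $T$. There are $o(n)$ edges of the first two kinds. Vertices outside $[t]$ have degree $O(n/t)$, so an edge $uv$ of the third kind has $\deg(u)\deg(v)=O(n/\sqrt t)$. The spectral radius of a graph with $m$ edges is at most $\sqrt{2m}$, and it is also at most the maximum of $\sqrt{\deg(u)\deg(v)}$ over its edges. Hence $\|M\|=o(\sqrt n)$, and the number of $2k$-cycles using one of these edges is at most
\[
\tr(MA^{2k-1})\le\|M\|\,(2e(G))^{k-1/2}=o(n^k).
\]

Every other cycle lies in $G[L]$ or in the bipartite graph $B$ between $[t]$ and $T$. By the choice of $t$ we have $\mathcal N(B)\le(\beta(\mu)+o(1))n^k$. Delete from $B$ the vertices of $T$ of degree at most one and apply Euler's bound. This gives
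\[
2\eg(B)\ge\sum_{v\in T}(\deg_B(v)-2)_+-2t=(\ex(\mu)-o(1))n.
\]
As $B$ and $G[L]$ are vertex-disjoint, $\ex(\mu)\le2\gamma$ and $\eg(G[L])\le(\gamma-\ex(\mu)/2+o(1))n$. Therefore $2e(G[L])\le(6\gamma-3\ex(\mu)+o(1))n$, and~\eqref{edgebound} completes the proof.
\end{proof}

\begin{theorem}\label{limit}
Fix $k\ge3$ and $\gamma\ge0$. If $\Sigma$ has Euler genus $(\gamma+o(1))n$, then $N_k(n,\Sigma)/n^k$ tends to
\[
\alpha_k(\gamma)=\sup\left\{\beta(\mu)+\frac{(6\gamma-3\ex(\mu))^k}{4k}:\ |\mu|\le1,\ \ex(\mu)\le2\gamma\right\}.
\]
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{redlemma}. Theorem~\ref{source} gives $\alpha_k(0)=k^{-k}$, which is attained by planar graphs. For $\gamma>0$, fix $\delta>0$ and an admissible $\mu$ of finite support. Take the disjoint union of $G(\lfloor(1-\delta)n\mu\rfloor)$ and a complete graph on $\lfloor\sqrt{(1-\delta)(6\gamma-3\ex(\mu))n}\rfloor$ vertices. For large $n$ it has at most $n$ vertices. It embeds in an orientable surface of Euler genus at most $(1-\delta)\gamma n+O(1)$, and hence in $\Sigma$. Counting its cycles and letting $\delta\to0$ gives the lower bound.
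\end{proof}

Call $\mu$ \emph{standard}, with parameters $a\ge b\ge0$, if there is a $k$-cycle with vertex set $K$ such that $\mu$ equals $a-b$ on each edge of the cycle, $\mu(K)=b$, and $\mu$ vanishes elsewhere. Its mass is $ka-(k-1)b$ and its excess is $(k-2)b$. Thus a standard function of mass $n$ and excess $2g$ has $\beta(\mu)=P_k(n,g)$. We prove two extensions of Theorem~\ref{source}.

\begin{theorem}\label{weighted}
There is an absolute constant $c_0>0$ such that the following holds whenever $k\ge3$, $|\mu|\le1$ and $\ex(\mu)\le2\gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\beta(\mu)\le\left(\dfrac{1+2(k-1)\gamma}{k}\right)^k$.
\item If $\gamma\le c_0/k$, then $\beta(\mu)\le P_k(1,\gamma)$. Equality holds only if $\mu$ is standard, with mass $1$ and excess $2\gamma$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{weighted}}\label{weightedproof}

We twice use the greedy estimate behind~\cite[Lemma~3]{Lv}. Suppose that a path is grown one vertex at a time, and that each step carries a nonnegative factor depending on the path so far. Then the sum over all paths of the product of their factors is at most the maximum, over paths, of the product of the total factors available at each step. This follows by choosing at each step the continuation with the largest remaining sum.

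\begin{proof}[Proof of part \textup{(i)}]
Put $q(S)=1+(k-1)(|S|-2)$. By truncation and homogeneity, it suffices to show that $\beta(\mu)\le1$ when $\mu$ maximizes $\beta$ on a finite ground set of size at least $k$, subject to $\sum_Sq(S)\mu(S)=k$. Such a maximizer has $\beta(\mu)\ge1$. A triple has $q(S)=k\ge3$ and can be replaced by its three pairs, so we may assume that $\mu$ vanishes on triples. By Lagrange multipliers and homogeneity,
\[
\frac{\partial\beta}{\partial\mu(S)}=q(S)\beta(\mu)\ge q(S)\qquad\text{whenever }\mu(S)>0.
\]

By the greedy estimate, the total $w$-weight of the $k$-vertex paths starting at a given vertex is at most $D_1\cdots D_{k-1}$, where $D_i=\sum_{z\notin\{v_1,\dots,v_i\}}w_{v_iz}$ for some distinct $v_1,\dots,v_{k-1}$. A set $S$ contributes at most
\[
\bigl(|S|-1+(k-2)(|S|-2)\bigr)\mu(S)=q(S)\mu(S)
\]
to $\sum_iD_i$. Hence $D_1\cdots D_{k-1}\le(k/(k-1))^{k-1}$.

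Now $\partial\beta/\partial\mu(S)$ is the total weight of the $k$-vertex paths with both ends in $S$. So every $S$ in the support satisfies
\[
1+(k-1)(|S|-2)\le\frac{|S|}{2}\left(\frac{k}{k-1}\right)^{k-1}.
\]
For $k=3$ this reads $2|S|-3\le9|S|/8$, and for $k\ge4$ it implies $3|S|-5\le\ee|S|/2$. In both cases $|S|\le3$. Thus $\mu$ is supported on pairs, and Theorem~\ref{source} applies.
\end{proof}

For part (ii) we replace the constraint on the mass by a penalty, and consider
\[
\Phi(\mu)=\ee^{k-|\mu|}\beta(\mu).
\]

\begin{lemma}\label{penalty}
There is an absolute constant $\eps_0>0$ with the following property. Let $k\ge3$ and $0\le\eps\le\eps_0$, and let $V\subseteq\mathbb N$ be a finite or infinite set with $|V|\ge k$. If $\mu$ maximizes $\Phi$ among the weight functions on $V$ of excess at most $\eps$, then $\mu$ is standard, with excess $\eps$ and $1/2\le a\le1$.
\end{lemma}

\begin{proof}
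Suppose not, and take a sequence of counterexamples with $\eps\to0$ in which $k$ is constant or tends to infinity. All statements below concern sufficiently late members of the sequence. The constants in $O(\cdot)$ do not depend on $k$. We first show that the pairs in the support of $\mu$ form a single $k$-cycle, and then we treat the larger sets.

Call $S$ \emph{large} if $|S|\ge3$. Write $w_e=x_e+y_e$, where $x_e=\mu(e)$ and $y_e$ is the contribution of the large sets. Let $m_v$ be the total weight of the large sets containing $v$. Then
\begin{equation}\label{blue}
\sum_vm_v\le3\eps,\qquad y_{uv}\le\sqrt{m_um_v},\qquad \sum_uy_{uv}\le2\eps.
\end{equation}
Give each pair $e$ a red copy of weight $x_e$ and a blue copy of weight $y_e$. For a set $A$ of colored edges let $\omega(A)$ be the product of their weights. Let $\CC$ be a random colored $k$-cycle, chosen with probability $\omega(\CC)/\beta(\mu)$; this makes sense because $\Phi(\mu)\ge1$. We say that $e$ \emph{is red} if its red copy lies in $\CC$, and similarly for blue.

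By maximality, $\partial\log\beta/\partial x_e\le1$, with equality if $x_e>0$. Hence
\begin{equation}\label{first}
\Pr(e\text{ is red})=x_e,\qquad \Pr(e\text{ is blue})\le y_e,\qquad \Pr(e\in\CC)=w_e\ \text{ if }x_e>0.
\end{equation}
Put $|x|=\sum_ex_e$ and $d(v)=\sum_ux_{uv}$. It follows that $|x|\le k$, that $d(v)\le2$, that $v$ meets a blue edge with probability at most $2\eps$, and that
\begin{equation}\label{visit}
\Pr(v\in\CC)\le d(v)/2+\eps.
\end{equation}

Our main tool is a comparison with modified weights, in the spirit of the estimates for optimal weights in~\cite{CM}. Let $B$ be a set of pairs, let $x(B)=\sum_{e\in B}x_e$, and let $A$ consist of colored copies of finitely many distinct pairs of $B$. Then
\begin{equation}\label{compare}
\Pr(\CC\text{ contains $A$ and no other red edge of $B$})\le\ee^{|A|-x(B)}\,\omega(A).
\end{equation}
Indeed, obtain $\mu'$ from $\mu$ by giving weight $1$ to the pairs of $A$ and weight $0$ to the other pairs of $B$. Recoloring $A$ red shows that the cycles in question have total weight at most $\omega(A)\beta(\mu')$. Since $|\mu'|=|\mu|+|A|-x(B)$ and $\Phi(\mu')\le\Phi(\mu)$, we get~\eqref{compare}.

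Let $\Gamma$ be the graph formed by the pairs with $x_e>0$, without isolated vertices. The weight of an edge of $\Gamma$ means $x_e$, and we call the edge \emph{light} if $x_e\le0.52$. If $uv\in\Gamma$, then summing~\eqref{compare} over the second edge of $\CC$ at $v$ gives $x_{uv}\le\ee^2x_{uv}(d(v)+2\eps)$, so $d(v)\ge0.13$. Also $1-\ee^{-d(v)}\le d(v)/2+\eps$, by~\eqref{visit} and by~\eqref{compare} with $A=\emptyset$. As $1-\ee^{-d}>d/2$ on $[0.13,1.55]$, we conclude that
\begin{equation}\label{mindeg}
d(v)\ge1.55\qquad\text{for all }v\in V(\Gamma).
\end{equation}
In particular $\Gamma$ has at most $2k$ vertices.

\begin{claim}\label{c1}
For every fixed $\delta>0$, each component of $\Gamma$ has an edge of weight at least $1-\delta$.
\end{claim}

\begin{proof}
\noindent\textbf{Case 1:} $k$ is constant. Let $Y$ and $W$ be the matrices of $y$ and $w$, with zero diagonal. By~\eqref{blue}, the Frobenius norm of $Y$ is at most $3\eps$. So the cycles with a blue edge have total weight at most $\tr(YW^{k-1})\le\|Y\|_F\|W\|_F^{k-1}=o(1)$. Label $V(\Gamma)$ by elements of $[2k]$. Every limit point $x^*$ of $x$ then satisfies $\beta(x^*)\ge\ee^{|x^*|-k}\ge(|x^*|/k)^k$, and the last inequality is strict unless $|x^*|=k$. By Theorem~\ref{source}, $x^*$ is the indicator function of a $k$-cycle. By~\eqref{mindeg}, $\Gamma$ has no vertices outside this cycle, and the claim follows.

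\smallskip
\noindent\textbf{Case 2:} $k\to\infty$. Fix $\eta=\min\{\delta/10,0.01\}$ and an integer $\ell$ that is large in terms of $\eta$. Let $v_0v_1$ be an edge of the component. For a path $v_1v_2\dots$ in $\Gamma_1=\Gamma-v_0v_1$, put $\Gamma_i=\Gamma-\{v_1,\dots,v_{i-1}\}$ for $i\ge2$. Let $d_i(z)$ be the weighted degree of $z$ in $\Gamma_i$, and put $d_i=d_i(v_i)$. Define
\[
\Pi_j=\sum_{v_2,\dots,v_{j+1}}\ \prod_{i=1}^jx_{v_iv_{i+1}}\ee^{1-d_i},
\]
where the sum is over such paths with $j$ edges. Since $d\ee^{1-d}\le1$, we have $\Pi_j\le1$.

If $v_0v_1$ is red, follow $\CC$ from $v_0$ through $v_1$ for $\ell+1$ further edges, stopping at the first blue edge. Apply~\eqref{compare} to each possible outcome, with $B$ containing all pairs that meet an internal vertex of the red path. This gives
\[
x_{v_0v_1}\le\ee\, x_{v_0v_1}\Bigl(\Pi_{\ell+1}+2\ee\eps\sum_{j=0}^{\ell}\Pi_j\Bigr),
\]
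so $\Pi_{\ell+1}\ge1/3$. With $\phi(d)=\sqrt{d\ee^{1-d}}\le1$, summing over the last vertex yields
\[
\Pi_{\ell+1}\le\sum_{v_2,\dots,v_{\ell+1}}\ \prod_{i=1}^{\ell}\frac{x_{v_iv_{i+1}}}{d_i}\phi(d_i)\phi(d_{i+1}).
\]
By the greedy estimate there is a path $v_1\dots v_\ell$ with $\prod_{i\le\ell}\lambda_i\ge1/3$, where
\[
\lambda_i=\sum_{z:\,v_iz\in\Gamma_i}\frac{x_{v_iz}}{d_i}\phi(d_i)\phi(d_{i+1}(z))\le1.
\]
Fix this path, and note that $\sum_i(1-\lambda_i)\le\log3$.

Direct the edges $v_iz\in\Gamma_i$, for $i\le\ell$, from $v_i$ to $z$. Their total weight is at most $2\ell$. Call such an edge \emph{good} if both $d_i$ and $d_{i+1}(z)$ lie in $[1-\eta,1+\eta]$, and \emph{bad} otherwise. Outside this interval $\phi$ is bounded away from $1$. Hence the bad edges have total weight $O_\eta(1)$, and $|d_i-1|\le\eta$ for all but $O_\eta(1)$ indices $i$.

For $z\notin\{v_0,v_1\}$, the quantity $d_i(z)$ starts at $d(z)\ge1.55$ and drops by the weight of each edge directed into $z$. Suppose that $z$ receives a good edge. Then it receives total weight at least $1/2$, so there are at most $4\ell$ such vertices. The good edges into $z$ after the first one have total weight at most $2\eta$. If the first one is light, then it is preceded by bad edges into $z$ of total weight at least $1.55-(1+\eta)-0.52\ge0.02$, so this happens for $O_\eta(1)$ vertices $z$. Finally, $v_0$ receives weight at most $2$.

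Thus the light directed edges have total weight at most $8\eta\ell+O_\eta(1)$. As $\ell$ is large, there is an $i$ such that $|d_i-1|\le\eta$ and the light edges leaving $v_i$ have total weight at most $9\eta$. Since $d_i<1.04$, exactly one edge leaving $v_i$ is not light, and its weight is at least $1-10\eta$.
\end{proof}

\begin{claim}\label{c2}
There is an absolute constant $0<\delta\le0.1$ such that both ends of every edge of weight at least $1-\delta$ have exactly two neighbors in $\Gamma$.
\end{claim}

\begin{proof}
Let $x_{uv}=1-\theta$, where $\theta$ is at most a small absolute constant. We first show that $v$ lies on a second edge of weight $1-O(\theta+\eps)$. By~\eqref{visit}, $d(v)\ge2-2\theta-2\eps$. If $vz$ is light, then $r=d(z)-x_{vz}\ge1.03$. Sum~\eqref{compare} over the other edge of $\CC$ at $z$, with $B$ the set of pairs meeting $\{v,z\}$. Since $1.03\,\ee^{-0.03}<0.9996$, we obtain
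\[
\Pr(uv\text{ and }vz\text{ are red})\le\ee^{3-d(v)-r}(r+2\eps)x_{vz}\le0.9999\,x_{vz}.
\]
The total weight $\Lambda$ of the light edges at $v$ is the expected number of them that are red. So $\Lambda\le0.9999\Lambda+2\theta$, that is, $\Lambda=O(\theta)$. As $1-\theta-2\eps\le d(v)-x_{uv}<1.04$, exactly one further edge at $v$ is not light, and its weight is $1-O(\theta+\eps)$.

Call an edge \emph{heavy} if its weight is at least $0.999$. By the previous paragraph we can choose $\delta$ so that every end $v$ of an edge of weight at least $1-\delta$ lies on two heavy edges $vu_1,vu_2$, and each $u_i$ lies on a second heavy edge $u_iu_i'$. Apart from the red copies of $vu_i$ and $u_iu_i'$, the colored edges at $u_i$ have total weight at most $0.003$.

Suppose that $e$ is a third edge of $\Gamma$ at $v$. If $e$ is red, then $vu_i$ is not red for some $i$. Then either $u_iu_i'$ is not red, or $\CC$ uses one of the remaining colored edges at $u_i$. By~\eqref{compare},
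\[
x_e\le2\bigl(\ee^{1-1.998}+0.003\,\ee^2\bigr)x_e<x_e,
\]
a contradiction.
\end{proof}

\begin{claim}\label{c3}
Each component of $\Gamma$ is a cycle, and all its edges have weight at least $0.9$.
\end{claim}

\begin{proof}
Take $\delta$ from Claim~\ref{c2} and fix $\ell$ with $\ee^{-\ell/2}\le\delta/4$. If a vertex lies on exactly two edges of $\Gamma$ and exactly one of them is red, then it meets a blue edge. So the weights of these two edges differ by at most $2\eps$.

By Claim~\ref{c1} we may start at an edge of weight at least $1-\delta/2$ and walk along the component. By Claim~\ref{c2}, the next $\ell$ edges are uniquely determined and have weight at least $1-\delta$. If they close a cycle, we are done. Otherwise let $e$ be the first of them. If $e$ is not red, then either none of the $\ell$ edges is red, or an internal vertex of their path meets a blue edge. By~\eqref{compare}, $1-x_e\le\ee^{-\ell/2}+2\ell\eps\le\delta/2$. We may therefore repeat the argument from $e$, until the walk closes up.
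\end{proof}

Put $K=V(\Gamma)$ and $m'=\sum_{v\notin K}m_v$.

\begin{claim}\label{c4}
The graph $\Gamma$ is a single $k$-cycle, and $1-O(\eps)\le x_e\le w_e\le1$ for $e\in\Gamma$. The $k$-cycles with a vertex outside $K$ contribute $O(\eps m')\prod_{e\in\Gamma}w_e$ to $\beta(\mu)$.
\end{claim}

\begin{proof}
Call $\ee^{k-|x|}\omega(C)$ the \emph{normalized weight} of a colored cycle $C$. The normalized weights sum to at least $\Phi(\mu)\ge1$. If $C$ omits the red copies of exactly $r$ edges of $\Gamma$, then its normalized weight is at most $2^{-r}\prod_{e\text{ blue}}\ee y_e$. This is because $x_e\ee^{1-x_e}\le1$ and $\ee^{-x_e}\le1/2$ for $e\in\Gamma$.

Suppose that $C$ has $j\ge1$ blue edges. Deleting them leaves $j$ red paths, some of which may be single vertices. On each component of $\Gamma$ that contains a red edge, the nontrivial red paths alternate with paths of omitted edges, which we call \emph{gaps}. The gaps and the single-vertex paths form a set of $j$ \emph{pieces}. This set determines the red paths, and so it arises from at most $2^jj!$ colored cycles.

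Give a single vertex $v$ the value $m_v$, and give a path of $\Gamma$ with $i\ge1$ edges and ends $u,v$ the value $2^{-i}\sqrt{m_um_v}$. By~\eqref{blue}, the normalized weight of $C$ is at most $\ee^j$ times the product of the values of its pieces. The values of all possible pieces sum to at most $\sum_{i\ge0}2^{-i}\sum_vm_v\le6\eps$. Hence the cycles with a blue edge have total normalized weight at most $\sum_{j\ge1}(12\ee\eps)^j=O(\eps)$. If $C$ has a vertex outside $K$, then $j\ge2$ and this vertex is a piece. Such cycles contribute at most $\sum_{j\ge2}j(2\ee)^jm'(6\eps)^{j-1}=O(\eps m')$.

The entirely red cycles therefore have total normalized weight at least $1-O(\eps)$. They are components of $\Gamma$ of length $k$. If $\Gamma$ has $p$ components, this total is at most $p\,8^{1-p}$, so $p=1$ and $\Gamma$ is a $k$-cycle. Thus $\CC$ is the red copy of $\Gamma$ with probability $1-O(\eps)$, and the claim follows from~\eqref{first}.
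\end{proof}

It remains to show that $K$ is the only large set in the support and that $w$ is constant on $\Gamma$. We have $\ex(\mu)=\eps$, because $\partial\log\Phi/\partial\mu(K)\ge k-1>0$. Put $b=\eps/(k-2)$. Identify $K$ with $\mathbb Z_k$ in the order of $\Gamma$, and call the pairs of $K$ outside $\Gamma$ \emph{chords}. Define
\[
\Delta(S)=1+\frac{k-1}{k-2}(|S|-2)-e(\Gamma[S\cap K]).
\]
If $S\supseteq K$, then $\Delta(S)=\frac{k-1}{k-2}|S\setminus K|$. Otherwise, if $S\cap K$ consists of $p$ maximal arcs of $\Gamma$, then $\Delta(S)=|S\setminus K|+p-1+\frac{|S|-2}{k-2}$. So $\Delta(S)$ vanishes on $K$ and on the edges of $\Gamma$, while every large set $S\ne K$ has $\Delta(S)>0$ and $\Delta(S)\ge\frac23|S\setminus K|$. Put
\[
\Delta=\sum_S\Delta(S)\mu(S),\qquad \sigma=\sum_{S\ne K\text{ large}}\mu(S),\qquad \xi=\sigma+\Delta,
\]
and note that $m'\le\frac32\Delta$.

Let $a$ be the average of $w_e$ over $e\in\Gamma$, and let $\rho=\max_{e\in\Gamma}|w_e-a|$. Then $1-O(\eps)\le a\le1$ and $ka=|\mu|+(k-1)b-\Delta$. So the standard function $\mu^*$ on $\Gamma$ with parameters $a,b$ has excess $\eps$ and mass $|\mu|-\Delta$.

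The \emph{relative weight} of a cycle is its $w$-weight divided by $\prod_{e\in\Gamma}w_e$. No Hamilton cycle on $K$ has exactly one chord. Let $Z_2$ and $Z_3$ be the total relative weights of those with exactly two chords and with at least three chords. Define $Z_2^*$ and $Z_3^*$ in the same way for $\mu^*$. From $\Phi(\mu^*)\le\Phi(\mu)$, $\prod_{e\in\Gamma}w_e\le a^k$ and Claim~\ref{c4} we get
\[
\ee^{\Delta}(1+Z_2^*+Z_3^*)\le1+Z_2+Z_3+O(\eps\Delta),
\]
and hence
\begin{equation}\label{deficit}
\Delta\le(Z_2-Z_2^*)+(Z_3-Z_3^*)+O(\eps\Delta).
\end{equation}

\begin{claim}\label{c5}
We have $\rho=O(\eps\xi)$ and $Z_3\le Z_3^*+O(\eps^2\xi)$.
\end{claim}

\begin{proof}
For $R\subseteq E(\Gamma)$, let $h(R)\le2^{|R|}|R|!$ be the number of Hamilton cycles on $K$ whose set of omitted edges of $\Gamma$ is exactly $R$. For $e=uv\in\Gamma$ put
\[
z_e^-=\frac{\mu(K)}{w_e},\qquad z_e^+=\frac{m_u+m_v}{2w_e},\qquad z_e^*=\frac ba.
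\]
The chords of a cycle counted by $h(R)$ meet each vertex as often as $R$ does. By~\eqref{blue}, its relative weight therefore lies between $\prod_{e\in R}z_e^-$ and $\prod_{e\in R}z_e^+$.

All three vectors have $\ell^1$-norm $O(\eps)$. We have $0\le b-\mu(K)\le\sigma+m'$, and $\mu(K)\le m_v\le\mu(K)+\sigma$ for $v\in K$. So $\|z^\pm-z^*\|_\infty=O(\zeta)$, where $\zeta=\xi+\eps\rho$. For every $z$ on the segment from $z^*$ to $z^\pm$ it follows that
\begin{equation}\label{norms}
\|z\|_\infty\|z^\pm-z^*\|_1\le O(b)\,O(k\zeta)+O(\zeta)\,O(\eps)=O(\eps\zeta).
\end{equation}

Let $F_e(z)=\sum_{R\ni e}h(R)\prod_{f\in R}z_f$. Since $h(\{e\})=0$, on these segments the partial derivative of $F_e$ in $z_e$ is $O(\eps)$, and its other partial derivatives are $O(\|z\|_\infty)$. By~\eqref{norms}, $F_e(z^\pm)=F_e(z^*)+O(\eps\zeta)$. Together with~\eqref{first} and Claim~\ref{c4}, this gives
\[
1-w_e=\Pr(e\notin\CC)=\frac{\prod_{f\in\Gamma}w_f}{\beta(\mu)}\bigl(F_e(z^*)+O(\eps\zeta)\bigr).
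\]
By symmetry $F_e(z^*)$ does not depend on $e$. Hence $\rho=O(\eps\zeta)$, which implies $\rho=O(\eps\xi)$ and $\zeta=O(\xi)$.

Now let $F(z)=\sum_{|R|\ge3}h(R)\prod_{f\in R}z_f$, so that $Z_3\le F(z^+)$ and $Z_3^*=F(z^*)$. If $R$ is a matching with $j$ edges, then $h(R)$ is a number $\tau_j$ depending only on $j$; put $\tau_j=0$ if there is no such matching. Write $\partial F/\partial z_e$ as a sum over ordered tuples $(f_2,\dots,f_j)$ of edges of $\Gamma$. The tuples for which two of $e,f_2,\dots,f_j$ share a vertex satisfy $\sum z_{f_2}\cdots z_{f_j}\le3j^2\|z\|_\infty\|z\|_1^{j-2}$. Therefore
\[
\frac{\partial F}{\partial z_e}=\sum_{j\ge3}\frac{\tau_j\|z\|_1^{j-1}}{(j-1)!}+O(\eps\|z\|_\infty).
\]
The sum on the right is nonnegative, is $O(\eps^2)$, and does not depend on $e$. Moreover $\sum_vm_v=\eps+2\mu(K)+2\sigma\le kb+2\sigma$, so $\|z^+\|_1\le\|z^*\|_1+O(\xi)$. Integrating from $z^*$ to $z^+$ and using~\eqref{norms}, we obtain $F(z^+)\le F(z^*)+O(\eps^2\xi)$.
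\end{proof}

\begin{claim}\label{c6}
If $k\ge4$, then $Z_2\le Z_2^*-\eps\sigma/6+O(\eps\Delta+\eps^2\xi)$.
\end{claim}

\begin{proof}
A Hamilton cycle with two chords arises by choosing a chord $ij$ and replacing the edges $\{i,i+1\}$ and $\{j,j+1\}$ by $\{i,j\}$ and $\{i+1,j+1\}$. Let $\chi(S,T)$ be the number of ordered chords $(i,j)$ with $i,j\in S$ and $i+1,j+1\in T$. Put
\[
Q=\sum_{S,T\text{ large}}\mu(S)\mu(T)\chi(S,T),\qquad \kappa=\frac{k(k-3)}{(k-2)^2}\ge1.
\]
Then $Z_2=(1+O(\rho))Q/(2a^2)$ and $Z_2^*=\kappa\eps^2/(2a^2)$, and $Q=O(\eps^2)$ by~\eqref{blue}. So it suffices to prove
\begin{equation}\label{Q}
Q\le\kappa\eps^2-\eps\sigma/3+72\eps\Delta.
\end{equation}

Call a large set $S\ne K$ \emph{short} if it is an arc of $\Gamma$ with $|S|-2<(k-2)/4$, and \emph{irregular} otherwise. Irregular sets have $\Delta(S)\ge1/4$, so their total weight is at most $4\Delta$. Write $s=|S|-2$ and $t=|T|-2$. Inequality~\eqref{Q} follows by summation once we show that
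\begin{equation}\label{chi}
\chi(S,T)\le\kappa st-\tfrac16\bigl(t\mathbf 1_{S\ne K}+s\mathbf 1_{T\ne K}\bigr)+9\bigl(t\mathbf 1_{S\text{ irregular}}+s\mathbf 1_{T\text{ irregular}}\bigr)
\end{equation}
holds on average with respect to the weights $\mu(S)\mu(T)$.

We always have $\chi(S,T)\le(\min\{s,t\}+2)^2\le st+8\min\{s,t\}$. This proves~\eqref{chi} when neither set is short, except for $S=T=K$, where equality holds. A short set $S$ spans $s(s+1)$ ordered chords, and a proper subarc of it spans at most $s(s-1)$. Two short arcs meet in at most one arc. Up to exchanging the roles of $S$ and $T$, we may assume that $S$ is short and that one of the following holds.
\begin{itemize}
\item $t\ge s+2$, which includes $T=K$. Then $\chi(S,T)\le s(s+1)\le st-t/3$.
\item $T$ is irregular and $t\le s+1$. Then the bound $\chi(S,T)\le st+8s$ suffices.
\item $T$ is short and $t=s+1$. Then $S$ is not contained in both translates $T-1$ and $T+1$. So the average of $\chi(S,T)$ and $\chi(T,S)$ is at most $s^2=st-s$.
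\item $T$ is short and $t=s$. Then $\chi(S,T)\le s(s-1)+2s\mathbf 1_{T=S+1}$. If $p_1,\dots,p_k$ are the weights of the arcs of this size in cyclic order, then $\sum_ip_ip_{i+1}\le\frac14(\sum_ip_i)^2$, by the Motzkin--Straus theorem~\cite{MS} for the triangle-free graph $C_k$. So the average of $\chi(S,T)$ over these pairs is at most $s^2-s/2$.
\end{itemize}
In each case~\eqref{chi} holds on average.
\end{proof}

For $k\ge4$, inequality~\eqref{deficit} and Claims~\ref{c5} and~\ref{c6} give $\Delta+\eps\sigma/6\le O(\eps\Delta+\eps^2\sigma)$. For $k=3$ there are no chords, and~\eqref{deficit} gives $\Delta\le O(\eps\Delta)$. In both cases $\Delta=0$. Hence $\sigma=0$, and $\rho=0$ by Claim~\ref{c5}. So $\mu=\mu^*$, which contradicts the choice of $\mu$ as a counterexample and proves Lemma~\ref{penalty}.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Let $0\le\eps\le\eps_0$ and $b=\eps/(k-2)$. For the standard function with parameters $a\in[1/2,1]$ and $b$,
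\[
\log\Phi=k(1-a+\log a)+(k-1)b+\log\Bigl(1+\sum_{j\ge2}h_{k,j}(b/a)^j\Bigr).
\]
Since $h_{k,j}\le\binom kj2^jj!\le(2k)^j$, the last term has second derivative $O(\eps^2)$ in $a$. After decreasing $\eps_0$, the whole expression is therefore strictly concave on $[1/2,1]$. It has a unique maximizer there, which depends continuously on $\eps$. Let $\mu_\eps$ be the corresponding standard function, and let $M(\eps)\le k$ be its mass.

By part (i), $\Phi$ attains its maximum among the functions of excess at most $\eps$ on any finite ground set. So Lemma~\ref{penalty} and truncation give $\Phi(\nu)\le\Phi(\mu_\eps)$ for every weight function $\nu$ of excess at most $\eps$. By Lemma~\ref{penalty} with $V=\mathbb N$, equality holds only for relabelings of $\mu_\eps$.

Put $c_0=\eps_0/2$. Given $\gamma\le c_0/k$, continuity provides $\eps\le\eps_0$ with $\eps/M(\eps)=2\gamma$. Taking $\nu=M(\eps)\mu$, we get $\beta(\mu)\le\beta(\mu_\eps)/M(\eps)^k=P_k(1,\gamma)$, with equality only in the stated case.
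\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{hex}}\label{mainproof}

In this section, implicit constants may depend on $k$.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
Put $c=\min\{c_0/2,1/6\}$. For the lower bound use $G(\mu)$ with $\mu$ standard, adding isolated vertices if necessary. Let $g_0$ be large in terms of $k$. Take $b=\lfloor2(g-g_0)/(k-2)\rfloor$ if $g\ge g_0$. Otherwise take $b=0$, so that the graph is planar. Take the integer $a$ as large as the number of vertices allows. The graph embeds in $\Sigma$, and $a,b$ are within $O(1)$ of their values in~\eqref{defP}.

If the upper bound fails, then there is a sequence of graphs $G$ with $\eg(G)\le g$, $g/n\to\gamma\le c/k$ and
\begin{equation}\label{contrary}
\bigl(\mathcal N(G)-P_k(n,g)\bigr)/n^{k-1}\to\infty.
\end{equation}
Apply Lemma~\ref{redlemma}, and write $\ex(\mu)=2(\gamma-\theta)$. Theorem~\ref{weighted}(ii) gives
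\[
P_k(1,\gamma)\le\beta(\mu)+\frac{(6\theta)^k}{4k}\le P_k(1,\gamma-\theta)+\frac{(6\theta)^k}{4k}.
\]
Both partial derivatives of $P_k(n,g)$ are at least $(n/k)^{k-1}$, while $(6\theta)^k/(4k)\le\frac12\theta k^{1-k}$ because $6\theta\le1/k$. Hence $\theta=0$, and $\mu$ is standard with mass $1$ and excess $2\gamma$. Let $K$ be its set of $k$ vertices.

For $S\subseteq K$ with $|S|\ge2$, let $\mu'(S)$ be the number of vertices $v\notin K$ with $N(v)\cap K=S$. Put
\[
n'=|\mu'|,\qquad g'=\ex(\mu')/2,\qquad D=n+g-n'-g'.
\]
These $n'$ vertices send $2n'+2g'$ edges to $K$. So Euler's bound gives $D\ge0$ and $g'\le g+k$. The last assertion of Lemma~\ref{redlemma} gives $n'=n-o(n)$ and $D=o(n)$. By Theorem~\ref{weighted}(ii), the number of $2k$-cycles that alternate between $K$ and its complement is at most
\begin{equation}\label{alternating}
\beta(\mu')\le P_k(n',g')\le P_k(n,g+k)-D\,(n'/k)^{k-1}.
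\end{equation}

We next bound the other cycles. Let $G'=G-K$. For $U\subseteq V(G')$, apply Euler's bound to the bipartite graph between $K\cup U$ and its complement. It shows that at most $2D+k|U|$ edges of $G'$ leave $U$. Let $X$ be the set of vertices of degree greater than $4k$ in $G'$, and let $m$ be the number of edges of $G'$ meeting $X$. Averaging over a uniformly random $U\subseteq X$ gives $m\le4D+k|X|$. Since $m\ge2k|X|$, we get $m\le8D$.

As $G'-X$ has bounded degree, it has $O(n)$ paths and cycles on at most $2k$ vertices. The paths and cycles of $G'$ on at most $2k$ vertices that meet $X$ all lie in one subgraph with $O(D)$ edges. A path on $r\ge2$ vertices is determined by $\lceil r/2\rceil$ oriented edges. Consequently $G'$ has $O(n+D^k)$ copies of $C_{2k}$. It has $O(n)$ paths on one or two vertices, and $O(n+D^{\lceil r/2\rceil})$ paths on $r$ vertices for $3\le r\le2k$.

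Consider a nonalternating $2k$-cycle with $j\ge1$ vertices in $K$. Deleting them leaves $i\le\min\{j,k-1\}$ paths. Their orders $r_1,\dots,r_i$ satisfy $\sum_l\lceil r_l/2\rceil\le(2k-j+i)/2\le k$. Multiplying the bounds for these paths, we find that the total number of nonalternating cycles is $O(n^{k-1}+D^2n^{k-2})$. Since $D=o(n)$, adding~\eqref{alternating} gives $\mathcal N(G)\le P_k(n,g)+O(n^{k-1})$, contrary to~\eqref{contrary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)} and Theorem~\ref{hex}]
It suffices to consider sequences with $g/n\to\gamma\in[0,\infty]$. If $\gamma=\infty$, then Euler's bound and~\eqref{edgebound} give the upper bound $(1+o(1))(6g)^k/(4k)$. It is attained by the complete graph on $\lfloor\sqrt{6g}\rfloor\le n$ vertices.

Let $\gamma<\infty$, so that Theorem~\ref{limit} applies. By Theorem~\ref{weighted}(i) and convexity in $\theta$,
\begin{align}
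\alpha_k(\gamma)&\le\max_{0\le\theta\le\gamma}\left[\left(\frac{1+2(k-1)\theta}{k}\right)^k+\frac{(6\gamma-6\theta)^k}{4k}\right]\notag\\
&=\max\left\{\left(\frac{1+2(k-1)\gamma}{k}\right)^k,\ \frac1{k^k}+\frac{(6\gamma)^k}{4k}\right\}.\label{two}
\end{align}
The second expression in~\eqref{two} is attained by the uniform weight function on a $k$-cycle. If $\gamma\ge1/k$, then the first expression is at most $(3-2/k)^k\gamma^k\le(6\gamma)^k/(4k)$; here the case $k=3$ is checked directly, and $2^k\ge4k$ for $k\ge4$. This proves Theorem~\ref{main}(b).

For $k=3$ the first expression in~\eqref{two} is $P_3(1,\gamma)$. It can be the larger one only when $\gamma<1/3$, and then it is attained by a standard weight function. This proves Theorem~\ref{hex}.
\end{proof}

Finally we show that Theorem~\ref{hex} has no direct analogue for long cycles.

\begin{proposition}\label{third}
Let $k$ be sufficiently large and $\gamma=1/(6k)$. Then $\alpha_k(\gamma)\ge1.07^k/k^k$, whereas $P_k(1,\gamma)$ and $k^{-k}+(6\gamma)^k/(4k)$ are both less than $4/k^k$.
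\end{proposition}

\begin{proof}
Here $o(1)$ refers to $k\to\infty$. Let $t=\lceil4k/3\rceil$. Put $\mu([t])=2\gamma/(t-2)$, and spread the remaining mass $1-\mu([t])$ uniformly over the pairs of $[t]$. Then $w_e=(11/6+o(1))/(kt)$ for each of these pairs. By Stirling's formula,
\[
\beta(\mu)=\frac{t!}{2k\,(t-k)!}\,w_e^k=\left(\frac{11}{6}\cdot\frac{4^{1/3}}{\ee}+o(1)\right)^k\frac1{k^k},
\]
and $11\cdot4^{1/3}/(6\ee)>1.07$. On the other hand, the bound $h_{k,j}\le(2k)^j$ gives
\[
k^kP_k(1,\gamma)\le\ee^{1/3}\Bigl(1+\sum_{j\ge2}(2/3)^j\Bigr)+o(1)<4,
\]
and $k^k(6\gamma)^k/(4k)=1/(4k)$.
\end{proof}

\end{document}
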